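\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainthmstar}{Main Theorem*}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dx}[1]{\,\mathrm{d}#1}
\let\rho\varrho
\let\epsilon\varepsilon

\title[A short proof for global solutions of the obstacle problem]{On global solutions of the obstacle problem:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matching value and gradient with an explicit solution at one distant point, we give a short proof of the theorem of Eberle, Shahgholian and Weiss on global solutions of the obstacle problem with \emph{unbounded} coincidence sets. The same proof covers the low dimensions later settled by Eberle, Figalli and Weiss.
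\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An elastic membrane pulled over an obstacle rests on it in a region that is not known in advance. In the simplest model, the height $u\ge0$ of the membrane above the obstacle satisfies $\Delta u=\chi_{\{u>0\}}$. The region of contact $\{u=0\}$ is the \emph{coincidence set}, and its boundary is the \emph{free boundary}. Since the work of L.~Caffarelli \cite{Caf77}, free boundaries have been studied by magnifying them. When the centers of magnification are allowed to move, the limits are solutions in the whole space that need not be homogeneous, and one would like to know all of them.

\subsection{Global solutions of the obstacle problem}
A \emph{global solution} is a function satisfying, in the sense of distributions,
\begin{equation}\label{eq:obstacle}
\Delta u=\chi_{\{u>0\}},\qquad u\ge0\qquad\text{in }\R^N.
\end{equation}
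We only consider coincidence sets with non-empty interior. That the \emph{bounded} ones are ellipsoids is a converse of Newton's theorem on the absence of gravity inside a shell. It was proved by P.~Dive \cite{Dive} in 1931 for $N=3$. In 1986 it was extended to all dimensions, by E.~DiBenedetto and A.~Friedman \cite{DF} for symmetric sets and by A.~Friedman and M.~Sakai \cite{FS} in general. A short proof is given in \cite{EW}. In the \emph{plane}, M.~Sakai \cite{Sakai} had found all global solutions in 1981.

For \emph{unbounded} sets in higher dimensions, H.~Shahgholian and later L.~Karp and A.~Margulis conjectured the following (see \cite[Section 1.1]{ESW}):
\begin{center}
\emph{Apart from half-spaces, the only coincidence sets are ellipsoids, paraboloids\\ and cylinders over these.}
\end{center}
S.~Eberle, H.~Shahgholian and G.~S.~Weiss \cite{ESW} proved this under a hypothesis which for paraboloids means $N\ge6$. They use a frequency estimate, an expansion of $u$ by the Newtonian potential of the coincidence set, and a comparison and sliding argument. S.~Eberle, A.~Figalli and G.~S.~Weiss \cite{EFW} then proved the conjecture in full. They start from the growth estimate of \cite{ESW}, use generalized potentials and the Alt--Caffarelli--Friedman formula, and need a separate, delicate analysis for $N=3$. A.~Salib and G.~S.~Weiss \cite{SW} carried that method over to the plane.

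We give an elementary proof of the following statement.

\begin{mainthm}
Let $u$ be a solution of \eqref{eq:obstacle} whose coincidence set has non-empty interior. Let
\[
p(x)=\lim_{k\to\infty}\frac{u(\rho_kx)}{\rho_k^2}\quad\text{locally uniformly, for some sequence }\rho_k\to\infty,
\]
and assume that $\cN(p):=\{p=0\}$ satisfies $\dim\cN(p)\le N-2$. Then $\{u=0\}$ is an ellipsoid, a paraboloid, or a cylinder over one of these.
\end{mainthm}

The Main Theorem of \cite{ESW} is the case $\dim\cN(p)\le N-5$. The statement above also contains the central result \cite[Theorem 1.2]{EFW}, including $N=3$. From the theory of the obstacle problem we use only that global solutions are convex and have bounded second derivatives. Everything else rests on textbook properties of harmonic functions. No monotonicity formula, no potential of an unbounded set and no sliding argument is needed.

\subsection{Structure of the proofs}
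As in \cite{ESW,EFW}, we compare $u$ with a paraboloid solution $U$. In those papers $U$ is matched to $u$ \emph{at infinity}, so that the behavior of both functions has to be known beyond the quadratic term. This is the source of most of the work and of the dependence on the dimension. Here we match the value and the gradient \emph{at one point} $x^0$ far from the coincidence set. Then $u-U$ vanishes to second order at $x^0$, and a rough growth estimate suffices to see that
\[
\frac{|u-U|(x)}{|x-x^0|^{3/2}}
\]
attains its maximum. Seen from $x^0$, both coincidence sets are at every scale close to subspaces of codimension at least two, and such subspaces are removable for harmonic functions. If the maximum stayed positive as $x^0\to\infty$, rescaling would produce a non-zero entire harmonic function bounded by $|x|^{3/2}$, and there is none.

Section \ref{sec:known} reduces the problem to the paraboloid case. Section \ref{sec:growth} derives the growth estimate from Harnack's inequality. In Section \ref{sec:existence} we verify an explicit formula for $U$ and do the matching by the intermediate value theorem. Section \ref{sec:proof} contains the rescaling argument. For completeness, Appendix \ref{app:bounded} proves the classical bounded case. Appendix \ref{app:rest}, which is not used for the Main Theorem, deduces the rest of the conjecture from classical results.

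Several ingredients are borrowed. The use of the zero capacity of $\cN(p)$ and of the subharmonicity of $(u-U)_\pm$ comes from \cite{ESW,EFW}, and paraboloids chosen in dependence on a large scale occur in the three-dimensional part of \cite{EFW}. Proposition \ref{prop:growth} is a pointwise counterpart, with a different proof, of the estimate in \cite[Sections 4--5]{ESW}. Formula \eqref{eq:U} is the classical expression for the potential of an ellipsoid by confocal quadrics (see \cite{Kellogg}), together with its limit for paraboloids. Rescaling where a weighted quotient is largest and then applying Liouville's theorem is a standard device in regularity theory, see for instance \cite{Simon}.

\section{Notation}

We write $B_r(x)$ for the open ball of radius $r$ about $x$, and $B_r:=B_r(0)$. The characteristic function of a set $M$ is $\chi_M$ and its Lebesgue measure is $|M|$. We put $f_\pm:=\max\{\pm f,0\}$. For a given $n\le N$ we split $x=(x',x'')\in\R^n\times\R^{N-n}$; if $n=N$, vectors in $\R^{N-n}$ are read as $0$. The letter $C$ denotes positive constants that may change from line to line.

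\begin{defn}[Coincidence set and blow-down]
The coincidence set of a global solution $u$ is $\cC:=\{u=0\}$. A blow-down of $u$ is a locally uniform limit of $u(\rho_k\,\cdot)/\rho_k^2$ with $\rho_k\to\infty$.
\end{defn}

Translating $u$ does not change its blow-downs.

\begin{defn}[Ellipsoids, paraboloids and cylinders]
Up to a rigid motion, an ellipsoid in $\R^m$ is a set $\{\sum_{j\le m}x_j^2/a_j\le1\}$ and a paraboloid in $\R^m$ is a set $\{\sum_{j<m}x_j^2/a_j\le x_m\}$, where $a_j>0$. A cylinder over $M\subset\R^m$ is a set congruent to $M\times\R^{N-m}$.
\end{defn}

\begin{defn}[Thin sets]
A closed set $\Sigma\subset\R^N$ is called thin if it lies in a finite union of affine subspaces of dimension at most $N-2$. We say that sets $S_k\subset\R^N$ accumulate only on a closed set $\Sigma$ if every compact set disjoint from $\Sigma$ meets only finitely many $S_k$. Equivalently, whenever points $y^k\in S_k$ converge along a subsequence, the limit belongs to $\Sigma$.
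\end{defn}

\section{Known results and reduction to the paraboloid case}\label{sec:known}

\subsection{Known results}

\begin{prop}[Known properties]\label{prop:known}
\mbox{}
\begin{enumerate}[(i)]
\item A global solution $u$ with $\cC\ne\varnothing$ is convex, and $D^2u\in L^\infty(\R^N)$.
\item If $u_1,u_2$ are global solutions, then $(u_1-u_2)_\pm$ and $|u_1-u_2|$ are subharmonic.
\item Let $\Sigma$ be thin. Then $\R^N\setminus\Sigma$ is connected, and every harmonic function on $\R^N\setminus\Sigma$ that is bounded on bounded sets extends harmonically to $\R^N$.
\item Let $f_k\in C(\R^N)$ be harmonic outside closed sets $S_k$ that accumulate only on a thin set $\Sigma$. If $(f_k)$ is bounded on each ball, then a subsequence converges to an entire harmonic function, pointwise outside $\Sigma$ and in $L^1_{\mathrm{loc}}(\R^N)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) see \cite[Theorems 2.1 and 5.1]{PSU}. In the open set $\{u_1>u_2\}$ we have $\Delta u_1=1\ge\Delta u_2$, which gives (ii). Statement (iii) holds for all closed polar sets, see \cite[Chapter 5]{AG}, and thin sets are polar because $-\log(x_1^2+x_2^2)$ is superharmonic. In (iv), a subsequence converges locally uniformly in $\R^N\setminus\Sigma$ to a harmonic function. It extends by (iii), and dominated convergence applies since $|\Sigma|=0$.
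\end{proof}

By (i), the set $\cC$ is closed and convex. Its \emph{recession cone}
\[
\cR:=\{e\in\R^N: z+te\in\cC\text{ for all }t\ge0\}
\]
is a closed convex cone that does not depend on the choice of $z\in\cC$.

\begin{lem}[Recession cone and blow-down]\label{lem:cone}
Let $u$ be a global solution with $\cC\neq\varnothing$, and let $p$ be a blow-down of $u$.
\begin{enumerate}[(i)]
\item If $e\in\cR$, then $\partial_eu\le0$ in $\R^N$ and $p(e)=0$.
\item If $r_k\to\infty$, then the sets $\cC/r_k$ accumulate only on $\cR$. In particular, $\cC$ is bounded if $\cR=\{0\}$.
\item If $|\cR|=0$, then $p$ is a non-negative quadratic form with $\Delta p=1$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $0\in\cC$. If $e\in\cR$, then $u(te)=0$ for all $t\ge0$, so $p(e)=0$. Convexity gives $u((1-\sigma)x+te)\le(1-\sigma)u(x)+\sigma u(te/\sigma)\le u(x)$ for $\sigma\in(0,1)$, and $\sigma\to0$ proves (i). If $z^k\in\cC$ and $z^k/r_k\to y$, then for each $t\geq0$ we have $tz^k/r_k\in\cC$ for large $k$. Hence $ty\in\cC$, which is (ii). If $|\cR|=0$, then $\chi_{\cC/\rho_k}\to0$ almost everywhere by (ii), so $\Delta p=1$. Since $0\le p\le C|x|^2$, Liouville's theorem yields (iii).
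\end{proof}

\subsection{Reduction}\label{sec:reduction}
In the setting of the Main Theorem, $\cR\subset\cN(p)$ has measure zero. By Lemma \ref{lem:cone}, after a rotation
\begin{equation}\label{eq:p}
p(x)=\frac12\sum_{j=1}^nA_jx_j^2,\qquad A_j>0,\qquad\sum_{j=1}^nA_j=1,\qquad 2\le n\le N.
\end{equation}
In particular $\cR\subset\cN(p)=\{x'=0\}$, and $\cR$ is thin.

We shall determine $u$ itself. By Lemma \ref{lem:axes} below we can fix $a_1,\dots,a_n>0$, depending only on $A_1,\dots,A_n$, such that
\begin{equation}\label{eq:axes}
A_j=\frac12\int_0^\infty\frac{\omega(s)}{a_j+s}\dx s\quad\text{for }j=1,\dots,n,\qquad\text{where }\ \omega(s):=\prod_{j=1}^n\Big(1+\frac s{a_j}\Big)^{-1/2}.
\end{equation}
We call $(\xi,b,c)\in\R^n\times\R^{N-n}\times\R$ \emph{admissible} if $b\ne0$ or $c<0$, and then we set
\begin{align}
Q(x,s)&:=\sum_{j=1}^n\frac{(x_j-\xi_j)^2}{a_j+s}+2b\cdot x''-|b|^2s+c,\notag\\
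U_{\xi,b,c}(x)&:=\frac14\int_0^\infty Q(x,s)_+\,\omega(s)\dx s,\qquad P_{\xi,b,c}:=\{x:Q(x,0)\le0\}.\label{eq:U}
\end{align}

\begin{mainthmstar}
Let $u$ be a global solution such that $\cC$ has non-empty interior and \eqref{eq:p} is a blow-down of $u$. Then $u=U_{\xi,b,c}$ and $\cC=P_{\xi,b,c}$ for some admissible $(\xi,b,c)$.
\end{mainthmstar}

If $b=0$, then $P_{\xi,b,c}$ is an ellipsoid in $\R^n$ times $\R^{N-n}$. If $b\ne0$, it is a paraboloid in $\R^{n+1}$ times $\R^{N-n-1}$. So Main Theorem* implies the Main Theorem. It also contains the description of the cross sections in \cite[Section 3.2]{ESW}. Indeed, the non-degenerate sections $\{x''=\text{const}\}$ of $\cC$ are homothetic to $\{\sum_j x_j^2/a_j\le1\}$, and by the case $N=n$ so is every coincidence set with interior of a solution in $\R^n$ with blow-down $p$.

Suppose first that $\cR=-\cR$. Then $\cR$ is a subspace of $\{x'=0\}$, and $u$ is constant along $\cR$ by Lemma \ref{lem:cone}(i). The restriction of $u$ to $\cR^\perp\supset\R^n\times\{0\}$ is a global solution with trivial recession cone, so its coincidence set is bounded. This is the classical case. By Proposition \ref{prop:bounded}, $\cR^\perp=\R^n\times\{0\}$ and $u=U_{\xi,0,c}$. It remains to treat the following solutions.

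\begin{defn}[Solutions of paraboloid type]\label{def:type}
A global solution with $\cC\ne\varnothing$ is of paraboloid type, with direction $e\in\partial B_1$, if \eqref{eq:p} is one of its blow-downs, $e\in\cR$ and $-e\notin\cR$.
\end{defn}

For such a solution $e'=0$. Moreover, by Lemma \ref{lem:cone}(ii) there are $\delta\in(0,\frac12)$ and $t_0\ge1$ with
\begin{equation}\label{eq:ball}
\overline{B_{2\delta}(-e)}\cap\cR=\varnothing\qquad\text{and}\qquad B_{2\delta t}(-te)\cap\cC=\varnothing\quad\text{for all }t\ge t_0.
\end{equation}

\section{An estimate on the growth of $u-p$}\label{sec:growth}

In this section we show that $-\partial_eu$ grows more slowly than every positive power of $|x|$, and we integrate this bound.

\begin{prop}[Growth estimate]\label{prop:growth}
Let $u$ be of paraboloid type with direction $e$.
\begin{enumerate}[(i)]
\item For every $\epsilon\in(0,1)$ we have $u(x)-p(x)=O(|x|^{1+\epsilon})$ as $|x|\to\infty$.
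\item If $0\in\cC$, then $\partial_eu(-te)<0$ for large $t$, and $|\nabla u(-te)|^2/u(-te)\to0$ as $t\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (i) is invariant under translations of $u$, so let $0\in\cC$. Put
\[
v:=u-p,\qquad g:=-\partial_eu=-\partial_ev.
\]
Both functions are continuous in $\R^N$ and harmonic outside $\cC$. We have $g\ge0$ by Lemma \ref{lem:cone}(i), and $g$ is non-increasing in the direction $e$ because $u$ is convex. Since $u(0)=0<u(-t_0e)$, convexity also gives
\begin{equation}\label{eq:lower}
g(-te)\ge\frac{u(-te)}t\ge\frac{u(-t_0e)}{t_0}>0\qquad\text{for }t\ge t_0.
\end{equation}

\noindent\textbf{Step 1.} \emph{Growth of $g$.}\\
Let $g_t(x):=g(tx)/g(-te)$ for $t\ge t_0$. This function is non-negative, harmonic outside $\cC/t$, and equal to $1$ at $-e$. The open set $\R^N\setminus\cR$ is connected and contains $-e$. By Lemma \ref{lem:cone}(ii) and Harnack's inequality, $g_t$ therefore stays bounded on each compact subset of $\R^N\setminus\cR$ as $t\to\infty$. For $L>0$, the closure of $B_{\delta L}(-Le)$ is such a subset by \eqref{eq:ball}, and the monotonicity of $g$ gives
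\[
\sup_{B_{\delta L}}g_t\le\sup_{B_{\delta L}(-Le)}g_t.
\]
Thus $g_t$ stays bounded on every ball.

By Proposition \ref{prop:known}(iv), each sequence $t_k\to\infty$ has a subsequence along which $g_{t_k}$ converges outside $\cR$ to an entire harmonic function. The limit is non-negative and equals $1$ at $-e$, so it is identically $1$. Evaluating at $-2e$ we find $g(-2te)/g(-te)\to1$ as $t\to\infty$. In particular $g(-2te)\le2^\epsilon g(-te)$ for large $t$, and iteration gives $g(-te)\le Ct^\epsilon$. As $g_t$ stays bounded on $B_2$,
\begin{equation}\label{eq:g}
\sup_{B_{2t}}g\le Ct^\epsilon\qquad\text{for large }t.
\end{equation}

\noindent\textbf{Step 2.} \emph{Integration.}\\
Let $G_t:=B_{\delta t}(-te)$. By \eqref{eq:ball}, $g$ and $v$ are harmonic in the concentric ball of twice the radius, which lies in $B_{2t}$. Interior estimates, together with \eqref{eq:g} and $\sup_{B_{2\rho_k}}|v|=o(\rho_k^2)$, give
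\[
\sup_{G_t}|D^2g|\le Ct^{\epsilon-2}\quad\text{for large }t,\qquad\sup_{G_{\rho_k}}|D^2v|\to0\quad\text{as }k\to\infty.
\]
If $x\in G_t$ and $\tau\ge t$, then $x-(\tau-t)e\in G_\tau$. We integrate $-\partial_eD^2v=D^2g$ along this ray up to $\tau=\rho_k$ and let $k\to\infty$. This yields
\[
\sup_{G_t}|D^2v|\le C\int_t^\infty\tau^{\epsilon-2}\dx\tau\le Ct^{\epsilon-1}.
\]
Two integrations along the axis $t\mapsto-te$ now give
\begin{equation}\label{eq:axis}
|\nabla v(-te)|\le Ct^\epsilon,\qquad|v(-te)|\le Ct^{1+\epsilon}\qquad\text{for large }t,
\end{equation}
and so $|v|\le Ct^{1+\epsilon}$ in $G_t$ by Taylor's formula. Finally, if $x\in B_{\delta t}$, then $x-te\in G_t$ and
\[
|v(x)|\le|v(x-te)|+t\sup_{B_{2t}}g\le Ct^{1+\epsilon}.
\]
This proves (i). Since $\nabla p(-te)=0$, statement (ii) follows from \eqref{eq:lower} and from \eqref{eq:axis} with $\epsilon=\frac14$.
\end{proof}

\section{Existence of matching paraboloid solutions}\label{sec:existence}

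The weight $\omega$ in \eqref{eq:axes} decreases from $\omega(0)=1$ to $\omega(\infty)=0$, and
\begin{equation}\label{eq:omega}
\frac{\mathrm d\omega}{\mathrm ds}=-\frac\omega2\sum_{j=1}^n\frac1{a_j+s}.
\end{equation}
Our first lemma is known (cf.\ \cite[proof of (5.4)]{DF}). We include a proof.

\begin{lem}[Choice of the axes]\label{lem:axes}
For $A_1,\dots,A_n>0$ with sum $1$ there are $a_1,\dots,a_n>0$ satisfying \eqref{eq:axes}.
\end{lem}

\begin{proof}
For $\tau\in\R^n$ let $\omega_\tau$ be the weight belonging to $a_j=\exp(-\tau_j)$, and set
\[
J(\tau):=\sum_{j=1}^nA_j\tau_j+\int_0^\infty\frac{\omega_\tau(s)-\omega_0(s)}s\dx s,\qquad\text{so that}\qquad\partial_jJ=A_j-\frac12\int_0^\infty\frac{\omega_\tau(s)}{a_j+s}\dx s.
\]
By \eqref{eq:omega}, $\sum_j\partial_jJ=0$. Hence $J$ takes all its values on the closed set $\{\max_j\tau_j=0\}$. On that set $\omega_\tau(s)\le(1+s)^{-1/2}$, so $J(\tau)\le C+\sum_jA_j\tau_j\to-\infty$ as $|\tau|\to\infty$. Thus $J$ has a maximum point in $\R^n$, and there $\nabla J=0$.
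\end{proof}

\begin{lem}[Explicit solutions]\label{lem:explicit}
For admissible $(\xi,b,c)$, the function $U=U_{\xi,b,c}$ is a global solution with coincidence set $P=P_{\xi,b,c}$ and blow-down $p$. If $b\ne0$, it is of paraboloid type. For $x\notin P$ the function $Q(x,\cdot)$ has exactly one positive zero $\lambda(x)$, and
\begin{equation}\label{eq:jet}
U(x)=\frac14\int_0^{\lambda(x)}Q(x,s)\,\omega(s)\dx s,\qquad\nabla U(x)=\frac14\int_0^{\lambda(x)}\nabla Q(x,s)\,\omega(s)\dx s.
\end{equation}
\end{lem}

\begin{proof}
With $\nabla$ and $\Delta$ acting on $x$, the definition of $Q$ and \eqref{eq:omega} give
\begin{equation}\label{eq:identities}
|\nabla Q|^2=-4\,\partial_sQ,\qquad\omega\,\Delta Q=-4\,\frac{\mathrm d\omega}{\mathrm ds}.
\end{equation}
In particular $Q$ is non-increasing in $s$, so $\{U=0\}=P$. If $Q(x,0)\ge0$, admissibility implies that $\partial_sQ(x,s)<0$ for all $s\ge0$ and that $Q(x,s)<0$ for large $s$. Hence $\lambda$ is well defined and smooth outside $P$, tends to $0$ at each point of $\partial P$, and satisfies $\nabla\lambda=4\nabla Q/|\nabla Q|^2$, evaluated at $s=\lambda$. This gives \eqref{eq:jet}, and shows that $U\in C^1(\R^N)$ with $\nabla U=0$ on $P$. Differentiating once more,
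\[
D^2U=\frac14\int_0^\lambda D^2Q\;\omega\dx s+\omega(\lambda)\,\frac{\nabla Q\otimes\nabla Q}{|\nabla Q|^2}\bigg|_{s=\lambda}\qquad\text{outside }P.
\]
This matrix is non-negative, and by \eqref{eq:identities} its trace is $(1-\omega(\lambda))+\omega(\lambda)=1$. So $\nabla U$ is Lipschitz in $\R^N$, and since $|\partial P|=0$, the function $U$ solves \eqref{eq:obstacle}.

For fixed $x$ and all $\rho\ge1$, $s\geq0$ we have $Q(\rho x,s)_+\le C\rho^2/(1+s)$. This is clear if $b=0$, and otherwise it follows from
\[
2\rho\,b\cdot x''-|b|^2s+c\le C\rho-|b|^2(1+s)\le\frac{C^2\rho^2}{4|b|^2(1+s)}.
\]
By dominated convergence and \eqref{eq:axes},
\[
\frac{U(\rho x)}{\rho^2}\to\frac14\sum_{j=1}^nx_j^2\int_0^\infty\frac{\omega(s)}{a_j+s}\dx s=p(x)\qquad\text{as }\rho\to\infty.
\]
The convergence is locally uniform because $D^2U$ is bounded. Finally, the recession cone of $P$ is $\{x'=0,\ b\cdot x''\le0\}$. For $b\ne0$ it contains $(0,-b)$ but not $(0,b)$.
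\end{proof}

We now prescribe the value and the gradient at the origin. If the gradient is small compared with the square root of the value, the paraboloid can be taken narrow at all scales at once.

\begin{prop}[Paraboloid solutions with prescribed value and gradient]\label{prop:matching}
Let $m_k>0$ and $\eta^k\in\R^N$ satisfy $(\eta^k)''\ne0$ and $|\eta^k|^2/m_k\to0$. Then for large $k$ there are solutions $U_k=U_{\xi^k,b^k,c_k}$ with $b^k\ne0$, and numbers $\theta_k\to0$, such that
\begin{equation}\label{eq:narrow}
U_k(0)=m_k,\qquad\nabla U_k(0)=\eta^k,\qquad\{U_k=0\}\subset\{x:|x'-\xi^k|\le\theta_k|x|\}.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{Matching the gradient.}\\
Given $\eta\in\R^N$ with $\eta''\ne0$ and a number $\lambda>0$, define
\[
\xi_j:=-2\eta_j\bigg(\int_0^\lambda\frac{\omega(s)}{a_j+s}\dx s\bigg)^{-1},\qquad b:=2\eta''\bigg(\int_0^\lambda\omega(s)\dx s\bigg)^{-1},\qquad c:=|b|^2\lambda-\sum_{j=1}^n\frac{\xi_j^2}{a_j+\lambda}.
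\]
Then $b\ne0$ and $Q(0,\lambda)=0$. By \eqref{eq:jet}, $\nabla U_{\xi,b,c}(0)=\eta$ and
\[
U_{\xi,b,c}(0)=F(\lambda,\eta):=\frac14\int_0^\lambda(\lambda-s)\bigg(\sum_{j=1}^n\frac{\xi_j^2}{(a_j+s)(a_j+\lambda)}+|b|^2\bigg)\omega(s)\dx s.
\]

\noindent\textbf{Step 2.} \emph{Matching the value.}\\
The function $F$ is continuous in $\lambda$ and is a quadratic form in $\eta$. Hence for each fixed $\Lambda>0$ we have $F(\Lambda,\eta^k)\le C(\Lambda)|\eta^k|^2<m_k$ for large $k$. On the other hand, since $\omega$ decreases to $0$,
\[
F(\lambda,\eta)\ge\frac{|b|^2}4\int_0^\lambda(\lambda-s)\,\omega\dx s\ge\frac{|b|^2\lambda}8\int_0^\lambda\omega\dx s=\frac{|\eta''|^2}2\bigg(\frac1\lambda\int_0^\lambda\omega\dx s\bigg)^{-1}\to\infty\quad\text{as }\lambda\to\infty.
\]
So for large $k$ the equation $F(\lambda,\eta^k)=m_k$ has a largest root $\lambda_k$, and $\lambda_k\to\infty$. Let $U_k$ be the solution from Step 1 belonging to $\eta^k$ and $\lambda_k$.

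\smallskip
\noindent\textbf{Step 3.} \emph{The paraboloid is narrow.}\\
Let $\bar a:=\max_ja_j$. With the parameters of Step 1, every $x\in P_{\xi,b,c}$ satisfies
\[
\frac{|x'-\xi|^2}{\bar a}\le-2b\cdot x''-|b|^2\lambda+\frac{|\xi|^2}\lambda\le\frac{|x''|^2+|\xi|^2}\lambda\le\frac{2|x|^2+2|x'-\xi|^2}\lambda.
\]
For $\lambda\ge4\bar a$ it follows that $|x'-\xi|^2\le4\bar a|x|^2/\lambda$. We may therefore take $\theta_k:=2\sqrt{\bar a/\lambda_k}$.
\end{proof}

\section{Proof of Main Theorem* via matching at a distant point}\label{sec:proof}

By Section \ref{sec:reduction} we may assume that $u$ is of paraboloid type, with direction $e$. The family \eqref{eq:U} is invariant under translations, so we may also assume that $0\in\cC$.

\smallskip
\noindent\textbf{Step 1.} \emph{Construction of the comparison solutions.}\\
For large integers $k$ set $m_k:=u(-ke)$ and $\eta^k:=\nabla u(-ke)$. Proposition \ref{prop:growth}(ii) gives $|\eta^k|^2/m_k\to0$ and $\eta^k\cdot e\ne0$. As $e'=0$, the latter implies $(\eta^k)''\ne0$. Let $U_k$ be the solutions from Proposition \ref{prop:matching}, and put
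\[
w_k(x):=u(x-ke)-U_k(x).
\]
If $w_k\equiv0$ for one $k$, then $u$ is a translate of $U_k$ and we are done. Assume therefore that no $w_k$ vanishes identically.

\smallskip
\noindent\textbf{Step 2.} \emph{Choice of the scale.}\\
Fix $k$. Since $w_k(0)=0$ and $\nabla w_k(0)=0$, we have $w_k(x)=O(|x|^2)$ as $x\to0$. Both $u(\cdot-ke)$ and $U_k$ are of paraboloid type with the same $p$, so $w_k(x)=O(|x|^{5/4})$ as $|x|\to\infty$ by Proposition \ref{prop:growth}(i). No uniformity in $k$ is needed here. It follows that $|w_k(x)|/|x|^{3/2}$ attains a positive maximum at some point $x^k\ne0$. Set
\[
r_k:=|x^k|,\qquad W_k(x):=\frac{w_k(r_kx)}{|w_k(x^k)|}.
\]
Then
\begin{equation}\label{eq:upper}
|W_k(x)|\le|x|^{3/2}\qquad\text{for all }x\in\R^N.
\end{equation}
By Proposition \ref{prop:known}(ii), $|W_k|$ is subharmonic. It equals $1$ at the point $x^k/r_k\in\partial B_1$, so the mean value inequality on the unit ball about this point gives
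\begin{equation}\label{eq:mass}
\int_{B_2}|W_k|\dx x\ge|B_1|.
\end{equation}

\noindent\textbf{Step 3.} \emph{The rescaled coincidence sets accumulate only on a thin set.}\\
The function $W_k$ is harmonic outside the union of the closed sets
\[
S_k:=\frac{\cC+ke}{r_k}\qquad\text{and}\qquad T_k:=\frac{\{U_k=0\}}{r_k}.
\]
Suppose that $y^k=(z^k+ke)/r_k\to y$ along a subsequence, with $z^k\in\cC$. By \eqref{eq:ball}, $r_k|y^k|\ge2\delta k$. Along this subsequence $k/r_k$ is therefore bounded and $r_k\to\infty$, and we may assume that $k/r_k\to\kappa$. Lemma \ref{lem:cone}(ii) gives $y-\kappa e=\lim z^k/r_k\in\cR\subset\{x'=0\}$, and hence $y'=0$. So the sets $S_k$ accumulate only on $\{x'=0\}$.

By \eqref{eq:narrow}, $T_k\subset\{|x'-\xi^k/r_k|\le\theta_k|x|\}$. After passing to a subsequence, either $\xi^k/r_k\to\zeta\in\R^n$ or $|\xi^k|/r_k\to\infty$. In the first case the sets $T_k$ accumulate only on $\{x'=\zeta\}$. In the second case they leave every ball, and we put $\zeta:=0$. In both cases the sets $S_k\cup T_k$ accumulate only on
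\[
\Sigma:=\{x'=0\}\cup\{x'=\zeta\},
\]
which is thin because $n\ge2$.

\smallskip
\noindent\textbf{Step 4.} \emph{Liouville's theorem.}\\
By \eqref{eq:upper}, Step 3 and Proposition \ref{prop:known}(iv), a subsequence of $(W_k)$ converges in $L^1_{\mathrm{loc}}(\R^N)$ to an entire harmonic function $W$ with $|W(x)|\le|x|^{3/2}$. For large $|x|$ this bound shows that $W$ is affine. For small $|x|$ it shows that $W(0)=0$ and $\nabla W(0)=0$. Thus $W\equiv0$, which contradicts \eqref{eq:mass}. This proves Main Theorem*, and with it the Main Theorem. \qed

\appendix

\section{Bounded coincidence sets}\label{app:bounded}

The following result is classical \cite{Dive,Sakai,DF,FS}. As in \cite{FS,EW}, we compare with an ellipsoid solution having the same blow-down.

\begin{prop}[The bounded case]\label{prop:bounded}
Let $u$ be a global solution with blow-down \eqref{eq:p}, and let $\cC$ be bounded with non-empty interior. Then $n=N$ and $u=U_{\xi,0,c}$ for some $\xi\in\R^N$ and $c<0$.
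\end{prop}

\begin{proof}
For a compact set $M$ let $V_M$ be its Newtonian potential (logarithmic if $N=2$), normalized by $\Delta V_M=-\chi_M$. At infinity $\nabla V_M\to0$, and $V_M-V_{\tilde M}\to0$ whenever $|M|=|\tilde M|$. The function $u-p-V_\cC$ is harmonic in $\R^N$ and is $o(\rho_k^2)$ on $B_{\rho_k}$. Hence
\[
u=p+V_\cC+\ell\qquad\text{with $\ell$ affine.}
\]
If $n<N$, choose $e\ne0$ with $e'=0$ and $\partial_e\ell\le0$. The function $\partial_eu$ vanishes on $\cC$, is harmonic elsewhere, and tends to $\partial_e\ell$ at infinity. By the maximum principle $\partial_eu\le0$, so $\cC$ contains a ray. This is impossible, and therefore $n=N$.

Choose $c<0$ such that the ellipsoids $E:=P_{\xi,0,c}$ have volume $|\cC|$. As above, $U:=U_{\xi,0,c}=p+V_E+\ell_\xi$ with $\ell_\xi$ affine. From $U=U_{0,0,c}(\cdot-\xi)$ we get $\nabla\ell_\xi=\nabla\ell_0-(D^2p)\,\xi$. Since $D^2p$ is invertible, we can choose $\xi$ with $\nabla\ell_\xi=\nabla\ell$. Then $u-U$ tends to a constant at infinity. So one of the subharmonic functions $(u-U)_\pm$ tends to $0$ at infinity, and hence vanishes identically. The convex bodies $\cC$ and $E$ are thus nested and of equal volume, so they coincide. Now $u-U$ is constant and vanishes on $E$.
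\end{proof}

\section{Degenerate blow-downs}\label{app:rest}

To obtain the full classification \cite[Theorem 1.1]{EFW}, one has to add the case $\dim\cN(p)\ge N-1$. It follows from three classical results, none of which was used above.
\begin{enumerate}[(a)]
\item A global solution $u\not\equiv0$ with $\cC\ne\varnothing$ either equals $\frac12(x_1)_+^2$ up to a rigid motion, or has only quadratic forms as blow-downs (\cite[Proposition 5.3]{PSU} and \cite[proof of Theorem II]{CKS}).
\item If $h$ is Lipschitz in $\R^N$, $h(0)=0$ and $h_\pm$ are subharmonic, then
\[
\Phi(r):=\frac1{r^4}\int_{B_r}\frac{|\nabla h_+|^2}{|x|^{N-2}}\dx x\int_{B_r}\frac{|\nabla h_-|^2}{|x|^{N-2}}\dx x
\]
is non-decreasing, and $\Phi(r)\le C(N)\,r^{-4}\sup_{B_{4r}}|h|^4$ (\cite{ACF} and \cite[Section 2.2]{PSU}).
\item If $N=2$, $u\not\equiv0$ and $\cC$ has non-empty interior, then $\cC$ is a half-plane, a strip, or the convex region bounded by an ellipse or a parabola (\cite{Sakai}; in this form \cite[Theorem 1.1]{SW}).
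\end{enumerate}

\begin{prop}[Reduction to the plane]\label{prop:plane}
Let $N\ge2$, and let $u\not\equiv0$ be a global solution with $\cC\ne\varnothing$ and with a blow-down $p$ such that $\dim\cN(p)\ge N-1$. Then, after a rotation, $u$ depends on at most two variables.
\end{prop}

\begin{proof}
By (a) we may assume that $p=\frac12x_1^2$, and we let $0\in\cC$. Let $e_1=0$ and $h:=\partial_eu$. The function $h$ is harmonic where it does not vanish, so $h_\pm$ are subharmonic. Since $D^2u$ is bounded, the rescalings of $u$ converge to $p$ in $C^1_{\mathrm{loc}}$, and hence $\sup_{B_{4\rho_k}}|h|=o(\rho_k)$. By (b), $\Phi\equiv0$, so $h$ does not change sign.

A vector space of functions none of which changes sign has dimension at most one. Indeed, if $h_1,h_2\ge0$ are non-zero elements, then $\{t:h_1\ge th_2\}$ and $\{t:h_1\le th_2\}$ are closed, non-empty and cover $\R$, so they intersect. The linear map $e\mapsto\partial_eu$ on $\{e_1=0\}$ therefore has a kernel of dimension at least $N-2$.
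\end{proof}

Blow-downs exist by Proposition \ref{prop:known}(i). So the Main Theorem, Proposition \ref{prop:plane} and (c) prove the conjecture in every dimension, a slab being a cylinder over a one-dimensional ellipsoid.

\end{document}
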